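\documentclass[fleqn,usenatbib]{mnras}
\usepackage{newtxtext,newtxmath}
\usepackage[T1]{fontenc}
\usepackage{amsmath}

\title[Constraints on multi-field complex quintessence]{A sharp instability bound and observational constraints for complex quintessence with any number of fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pubyear{2026}

\newcommand{\Mp}{M_{\rm P}}
\newcommand{\gm}{\gamma_{\max}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\maketitle

\begin{abstract}
In this paper we study dark energy made of any number of rapidly spinning complex scalar fields, each with a conserved charge, and with an arbitrary potential. We prove that, at every wavelength, perturbations grow at least as fast as for a single field with the same adiabatic sound speed $c_a$ and the same ratio of angular to radial velocity. The largest rate is at least $\omega_*|c_a^2|/(1+|c_a^2|)$ if $c_a^2<0$, and at least $\omega_*$ if $c_a^2>1$, where $\omega_*$ is a weighted mean of the spin frequencies. Both bounds are sharp. We obtain an analogous bound for a real field oscillating in any smooth potential.
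Two constraints follow. First, the complex quintessence with attractive self-interaction, which late-time distances had left unconstrained, is excluded in the fast oscillation regime: if it covers the redshift range of the Pantheon supernovae, its perturbations grow by more than $3800$ e-folds. Second, additional spinning fields do not help, since every stable model has a jerk parameter $j\geq1$, and a history with $j<1$ has a minimum growth rate. For the central values of a recent fit to DESI, CMB and supernova data this rate is $0.38\,\omega_*$ today.
\end{abstract}

\section{Introduction}

The accelerated expansion of the Universe \citep{Riess98,Perlmutter99} is usually attributed to a cosmological constant. However, the DESI baryon acoustic oscillations, combined with the cosmic microwave background (CMB) and supernovae, favour an Equation-of-State (EoS) that evolves with time \citep{DESI25}, with a significance of $3.2\sigma$ after a recalibration of the supernovae \citep{Popovic25}. It is therefore important to know which fields can produce a given expansion history while remaining homogeneous.

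One candidate is a complex scalar field that spins rapidly in its potential \citep{Gu01,Boyle02}. For an attractive quartic self-interaction, \citet{Suarez17} found a \emph{peculiar branch} on which $w$ decreases from $-1/3$ to $-1$. \citet{Carvente21} solved this branch exactly, called it Complex Scalar Field Dark Energy (CSFDE), and compared it with late-time data. They found that the data leave its EoS parameter unconstrained over the whole theoretical range. As ways forward they suggested adding a second field or relaxing the fast oscillation conditions.

A single spinning field is known to be unstable when $V_{,RR}<V_{,R}/R$, where $R$ is its modulus \citep{Kusenko98,Boyle02,Kasuya01}, and the quartic case has been studied with gravity by \citet{Suarez18}. For a real field, \citet{Johnson08} related the instability to a negative squared sound speed. Their analytical rates are restricted to nearly harmonic potentials, and they left the extension to general potentials as an open question. With several fields, stability conditions and dispersion relations are known for condensate mixtures \citep{Roberts06,Haber16} and for turning trajectories \citep{Akrami21,Christodoulidis23}, in terms of the masses and couplings of each model. On the fluid side, stability restricts the EoS of barotropic dark energy \citep{Linder09}. Most recently, \citet{Beltran26} showed that a fluid coupled to one superfluid cannot stably pass from phantom to non-phantom behaviour.

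These fluid arguments work at leading order in derivatives. They detect an instability but do not give its largest rate, and the rate is what decides whether a model survives for a Hubble time. In the present work we bound that rate sharply from the homogeneous solution alone, for any number of spinning fields and any potential. The main idea is to use the slow drift of the fields caused by the expansion as a trial perturbation. To our knowledge this bound, its counterpart for a real field, and the constraints on rates and field excursions that follow from them are new.

The plan of the paper is the following. Sec.~\ref{sec:background} presents the homogeneous equations. In Sec.~\ref{sec:fast} we derive the bound for circular orbits, and in Sec.~\ref{sec:noncircular} we treat orbits whose modulus also oscillates. Sec.~\ref{sec:constraints} contains the constraints on the CSFDE model and on its extensions, and Sec.~\ref{sec:conclusions} our conclusions. We set $c=\hbar=1$ and $\Mp^2=1/(8\pi G)$. A prime denotes $d/d\ln a$.

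\section{Complex scalar fields in a homogeneous background}
\label{sec:background}

\subsection{Friedmann equations}

Let us consider a flat universe at late times, containing separately conserved dust of density $\rho_m\geq0$ and a scalar sector of energy density $\epsilon$ and pressure $P$. The scalar sector may include part or all of the dark matter. With $h=\epsilon+P>0$ and $h_T=h+\rho_m$, we have
\begin{equation}
3\Mp^2H^2=\epsilon+\rho_m,\qquad -2\Mp^2\dot H=h_T,\qquad \epsilon'=-3h .
\end{equation}
The deceleration $q=-\ddot a/(aH^2)$ and the jerk $j=(d^3a/dt^3)/(aH^3)$ satisfy $q'=q(2q+1)-j$. Since $P=\Mp^2H^2(2q-1)$, it follows that
\begin{equation}
h_T=2\Mp^2H^2(1+q),\qquad P'=2\Mp^2H^2(1-j).
\end{equation}
The adiabatic sound speed of the scalar sector, $c_a^2=P'/\epsilon'$, is then tied to the expansion by
\begin{equation}\label{eq:sT}
s_T\equiv\frac{1-j}{3(1+q)}=-\frac{h}{h_T}\,c_a^2,\qquad 0<\frac{h}{h_T}\leq1 .
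\end{equation}

\subsection{The Klein--Gordon equations}

We take any finite number of moduli $R^A$ and phases $\theta^I$, with Lagrangian
\begin{equation}\label{eq:L}
\mathcal L=-\tfrac12 g_{AB}(R)\,\partial R^A\!\cdot\partial R^B-\tfrac12F_{IJ}(R)\,\partial\theta^I\!\cdot\partial\theta^J-V(R).
\end{equation}
All functions are smooth, and the matrices $g$ and $F$ are positive definite. Canonical complex fields $\Phi_I=R_Ie^{i\theta_I}$ correspond to $g=1$ and $F={\rm diag}(R_I^2)$. Neutral real fields and curved field spaces are also allowed in (\ref{eq:L}).

For homogeneous fields, with $\omega^I=\dot\theta^I$, the phase equations state that the charge densities $n=F\omega$ scale as $a^{-3}$. The moduli obey
\begin{equation}\label{eq:KG}
D_t\dot R^A+3H\dot R^A+g^{AB}U_{,B}=0,\qquad U=V+\tfrac12\,n\cdot F^{-1}n,
\end{equation}
where $D_t$ is the covariant derivative of $g$, and $U$ is differentiated at fixed $n$.

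\section{Dark energy solutions in the fast oscillation regime}
\label{sec:fast}

\subsection{Circular branches}

In the fast oscillation regime the phases turn rapidly and the moduli change on the Hubble time scale. The first two terms of (\ref{eq:KG}) are then negligible, and the fields follow a smooth branch $R(a)$ of solutions of
\begin{equation}\label{eq:branch}
U_{,A}=V_{,A}-\tfrac12\,\omega\cdot F_{,A}\,\omega=0 .
\end{equation}
On it, $\epsilon=U$ and $h=n\cdot F^{-1}n$. Each point of the branch is an exact circular solution in flat space-time.

At a given point we choose coordinates with $g_{AB}=\delta_{AB}$. We define a vector $v$, a matrix $C$ with columns $C_A$, and a symmetric matrix $M$ by
\begin{equation}
\begin{split}
&v=F^{1/2}\omega,\qquad C_A=F^{-1/2}F_{,A}\,\omega,\\
&M_{AB}=V_{,AB}-\tfrac12\,\omega\cdot F_{,AB}\,\omega .
\end{split}
\end{equation}
Notice that $|v|^2=h$. At fixed $n$ we have $\omega_{,B}=-F^{-1}F_{,B}\,\omega$, so the Hessian of $U$ is $M+C^TC$.

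Let $\xi=R'$ be the drift of the moduli. Differentiating (\ref{eq:branch}) and $h$ along the branch, with $n'=-3n$, we obtain
\begin{equation}
(M+C^TC)\,\xi=-3C^Tv,\qquad h'=-6h-v\cdot C\xi .
\end{equation}
On the other hand $h'=-3h(1+c_a^2)$. In terms of $\sigma=1-c_a^2$, these relations give
\begin{equation}\label{eq:identities}
v\cdot C\xi=-3h\sigma,\qquad \xi\cdot(M+C^TC)\,\xi=9h\sigma .
\end{equation}
Thus the background fixes one matrix element of $C$ and one of the Hessian. These two elements will be enough to bound the growth rate.

\subsection{Exact growth rate}

We now perturb a circular solution in flat space-time; the expansion is restored in Sec.~\ref{sec:expansion}. Let $r=\delta R$ and $\chi=F^{1/2}\delta\theta$ be the amplitudes of a mode of physical wavenumber $k>0$. The quadratic part of (\ref{eq:L}) is
\begin{equation}
\tfrac12\left(|\dot r|^2+|\dot\chi|^2-k^2|\chi|^2\right)+\dot\chi\cdot Cr-\tfrac12\,r\cdot(k^2+M)\,r ,
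\end{equation}
and the equations of motion are
\begin{equation}
\ddot r=-(k^2+M)\,r+C^T\dot\chi,\qquad \frac{d}{dt}(\dot\chi+Cr)=-k^2\chi .
\end{equation}
We replace $\chi$ by the rescaled charge perturbation $y=(\dot\chi+Cr)/k$. This change is invertible, because $\dot y=-k\chi$. For $X=(r,y)$ the equations become
\begin{equation}\label{eq:K}
\ddot X=-KX,\qquad
K=\begin{pmatrix}k^2+M+C^TC&-kC^T\\-kC&k^2\end{pmatrix}.
\end{equation}
The matrix $K$ is symmetric. Hence the largest growth rate $\gamma(k)$ is given exactly by
\begin{equation}\label{eq:rayleigh}
\gamma(k)^2=\max\Big\{0,\,-\min_{|X|=1}X\cdot KX\Big\}.
\end{equation}
Moreover, $X\cdot KX=r\cdot(k^2+M)\,r+|Cr-ky|^2$. Therefore no mode grows exponentially if and only if $M$ is positive semidefinite, in which case we call the solution stable. For one canonical field $M=V_{,RR}-V_{,R}/R$, and we recover the known criterion.

\subsection{Sharp bound from the homogeneous solution}

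Suppose that $c_a^2\neq1$, so that $\xi$ and $C\xi$ are non-zero by (\ref{eq:identities}). We introduce two frequencies,
\begin{equation}\label{eq:freq}
\mu=\frac{3\sqrt h}{2|\xi|},\qquad \omega_*=\frac{|C\xi|}{2|\xi|}\geq\mu|\sigma| .
\end{equation}
The inequality is the Cauchy--Schwarz inequality applied to the first identity in (\ref{eq:identities}). The frequency $\mu$ is $3H/2$ times the ratio of the angular speed $\sqrt h$ to the radial speed $H|\xi|$ in field space. For canonical complex fields $C=2\,{\rm diag}(\omega_I)$, and
\begin{equation}
\omega_*^2=\frac{\sum_I\omega_I^2\,\xi_I^2}{\sum_I\xi_I^2}\geq\min_I\omega_I^2 .
\end{equation}
A neutral field enters this mean with zero frequency.

Let us restrict $K$ to the plane spanned by the orthonormal vectors $(\xi/|\xi|,0)$ and $(0,v/\sqrt h)$. By (\ref{eq:identities}), the restriction is
\begin{equation}\label{eq:two}
\begin{pmatrix}k^2+4\mu^2\sigma&2\mu\sigma k\\2\mu\sigma k&k^2\end{pmatrix},
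\end{equation}
with lowest eigenvalue $k^2+2\mu^2\sigma-2\mu|\sigma|\sqrt{k^2+\mu^2}$. The minimum in (\ref{eq:rayleigh}) cannot be larger than this. Completing the square, we arrive at our main result: \emph{on every circular branch of every model (\ref{eq:L}), and for all $k>0$,}
\begin{equation}\label{eq:main}
\gamma(k)^2\geq\mu^2c_a^4-\left(\sqrt{k^2+\mu^2}-\mu\,|1-c_a^2|\right)^2 .
\end{equation}
With one modulus and one phase, (\ref{eq:two}) is the whole of $K$. In that case $\gamma^2$ equals the positive part of the right-hand side for all $k$. Consequently, at given $c_a^2$ and $\mu$, a single field is the least unstable model.

For $\gm=\sup_k\gamma(k)$, equation (\ref{eq:main}) gives
\begin{equation}\label{eq:mubound}
\gm\geq\begin{cases}\mu\,|c_a^2|,&c_a^2\leq0\ \text{ or }\ c_a^2\geq2,\\[2pt]
2\mu\sqrt{c_a^2-1},&1<c_a^2<2 .\end{cases}
\end{equation}
The first line comes from $k^2=\mu^2(\sigma^2-1)$ and the second from $k\to0$.

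To obtain a bound in terms of $\omega_*$, we replace the second trial vector by $(0,-C\xi/|C\xi|)$. The diagonal of (\ref{eq:two}) is unchanged, and the off-diagonal entry becomes $2\omega_*k$. If $\sigma>1$, then $4\mu^2\sigma\leq4\omega_*^2/\sigma$ by (\ref{eq:freq}), so the new matrix is bounded above by (\ref{eq:two}) with $\mu$ replaced by $\omega_*/\sigma$. If $\sigma<0$, its lowest eigenvalue is below $k^2-2\omega_*k$, and we take $k=\omega_*$. We conclude that
\begin{equation}\label{eq:omegabound}
\gm\geq\begin{cases}\omega_*\,|c_a^2|/(1+|c_a^2|),&c_a^2<0,\\[2pt]
\omega_*,&c_a^2>1 .\end{cases}
\end{equation}

These bounds cannot be improved. For one canonical field, (\ref{eq:identities}) gives $\omega_*=|\omega|=\mu|\sigma|$ and
\begin{equation}\label{eq:single}
M=\frac{4\omega^2c_a^2}{1-c_a^2}.
\end{equation}
Every pair $(\omega,c_a^2)$ with $c_a^2\neq1$ occurs, because $V_{,R}$ and $V_{,RR}$ can be chosen freely at a point. The first line of (\ref{eq:omegabound}) is then an equality, and the second becomes one as $c_a^2\to\infty$.

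\subsection{Expansion and metric perturbations}
\label{sec:expansion}

The fast oscillation limit can be taken at a fixed expansion history. We set $g=\hat g(\beta R)$, $F=\beta^{-2}\hat F(\beta R)$, $V=\hat V(\beta R)$ and $n=\hat n/\beta$, and let $\beta\to\infty$. Then $\epsilon(a)$ and $P(a)$ do not depend on $\beta$, while $\omega$, $\mu$ and $\omega_*$ are proportional to it. We consider a background that follows the branch with relative error $O(1/\beta)$, and a mode $k=k_c/a$ with $k_c\propto\beta$.

Let $Z$ consist of $(\beta r,\beta\chi,\dot r,\dot\chi)$ together with the density contrast and the velocity divergence of the dust. In the Newtonian gauge, the Poisson equation gives a potential $\Psi=O(\beta^{-2}|Z|)$, and the momentum constraint gives $\dot\Psi=O(\beta^{-1}|Z|)$. The gravitational source $4\dot\Psi\dot\phi-2\Psi\nabla V$ in the equations for the fields $\phi=(R,\theta)$ is therefore $O(\beta^{-1}|Z|)$. The Hubble friction, the drift of the background and the dust equations contribute terms $O(|Z|)$. Thus
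\begin{equation}
\dot Z=\left[\beta A(t)+O(1)\right]Z,
\end{equation}
where $\beta A$ is the flat-space system, extended by zero to the dust variables.

Suppose that the lowest eigenvalue of $K$ is negative and simple on a closed time interval. Then $\gamma$ is a simple eigenvalue of $\beta A$, and it exceeds the real parts of the others by at least $2\beta\delta$, for some $\delta>0$. In a smooth adapted basis we can write $Z=(Z_1,Z_\perp)$ with
\begin{equation}
\begin{split}
&\dot Z_1=\gamma Z_1+O(|Z|),\\
&\frac{d|Z_\perp|}{dt}\leq(\gamma-\beta\delta)\,|Z_\perp|+O(|Z|).
\end{split}
\end{equation}
For large $\beta$ the cone $|Z_\perp|\leq|Z_1|$ is invariant. Inside it, $\ln|Z_1|$ increases by $\cN+O(1)$, where
\begin{equation}\label{eq:N}
\cN=\int\gamma(k_c/a)\,dt
\end{equation}
is of order $\beta$. The eigenvalue is always simple for one spinning canonical field. If two rates cross, or if $\gamma$ vanishes, the argument applies between those instants.

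Finally, we estimate how large $\cN$ may be. Vacuum fluctuations carry a gradient energy of order $k^4$ per logarithmic interval. After amplification by $e^{2\cN}$, this must stay below $3\Mp^2H^2$. For $k\geq H$ and initial fluctuations no smaller than those of the vacuum, homogeneity then requires
\begin{equation}\label{eq:Nmax}
\cN\lesssim\ln(\Mp/H_0)\simeq140 .
\end{equation}
Unlike the preceding inequalities, (\ref{eq:Nmax}) is an estimate, although it depends only logarithmically on the initial amplitude.

\section{Non-circular orbits}
\label{sec:noncircular}

In this section we drop the condition that the moduli vary slowly. The pressure is now understood as an average over the fast motion, and the rates are again computed in flat space-time.

\subsection{A real field in an arbitrary potential}

Let a real field oscillate with period $T(\epsilon)$ in a smooth potential. This also describes the radial perturbations of a complex field with zero charge. The action $J=\int_0^T\dot\phi^2dt$ satisfies $dJ/d\epsilon=T$, and $P=J/T-\epsilon$ \citep{Masso05}. Hence
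\begin{equation}
s\equiv-c_a^2=\frac{J}{T^2}\frac{dT}{d\epsilon},
\end{equation}
which we assume to be positive. Perturbations obey Hill's equation
\begin{equation}\label{eq:hill}
\delta\ddot\phi+\left[E+V_{,\phi\phi}(\phi(t))\right]\delta\phi=0,\qquad E=k^2 .
\end{equation}
Its coefficient has period $\tau=T$. For a symmetric oscillation in an even potential we take instead $\tau=T/2$.

Let $\Delta(E)$ be half the trace of the monodromy matrix over the time $\tau$, so that $\cosh\gamma\tau=|\Delta|$ for unstable modes. We use three standard facts \citep{Magnus66}. The function $\Delta$ is entire, and bounded by a constant times $\exp(\tau|E|^{1/2})$. It tends to $+\infty$ as $E\to-\infty$. On each maximal real interval where $|\Delta|<1$, it runs monotonically from one of the values $\pm1$ to the other.

We first compute its slope at $E=0$. There, $u=\dot\phi$ and $\psi=\partial\phi/\partial\epsilon$ solve (\ref{eq:hill}), with $u\dot\psi-\dot u\psi=1$ and $\psi(t+T)=\psi(t)-(dT/d\epsilon)\,u(t)$. By variation of parameters, the monodromy over $T$ in this basis is
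\begin{equation}
\begin{pmatrix}1&-dT/d\epsilon\\0&1\end{pmatrix}
\left[1+E\int_0^T\!\begin{pmatrix}u\psi&\psi^2\\-u^2&-u\psi\end{pmatrix}dt\right]+O(E^2).
\end{equation}
Half of its trace is $1+sT^2E/2+O(E^2)$. If $\tau=T/2$, this quantity equals $2\Delta^2-1$. In both cases,
\begin{equation}\label{eq:slope}
|\Delta(0)|=1,\qquad \frac{d|\Delta|}{dE}(0)=\frac{s\tau^2}{2}.
\end{equation}

Now set $B=\cosh\gm\tau>1$ and $S=\sinh\gm\tau$. By definition, $|\Delta|\leq B$ for $E\geq0$. Let $E_*$ be the largest negative number with $|\Delta(E_*)|=B$. Then $f(\zeta)=\Delta(E_*+\zeta^2)$ is entire, of exponential type at most $\tau$, and it is real and bounded by $B$ on the real axis. Every such function satisfies there the inequality of \citet{Duffin37},
\begin{equation}\label{eq:DS}
(df/d\zeta)^2+\tau^2f^2\leq\tau^2B^2 .
\end{equation}
At $\zeta_0=\sqrt{-E_*}$, equations (\ref{eq:slope}) and (\ref{eq:DS}) give $s\,\tau\zeta_0\leq S$.

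It remains to bound $\zeta_0$ from below. By (\ref{eq:slope}), an interval with $|\Delta|<1$ lies immediately to the left of $E=0$, so $f$ has a zero in $(0,\zeta_0)$. The angle $\arccos(f/B)$ therefore starts at $0$ or $\pi$, reaches $\pi/2$, and ends at a distance $\arcsin(1/B)$ from $\pi/2$. By (\ref{eq:DS}) its speed is at most $\tau$, and so $\tau\zeta_0\geq\pi/2+\arcsin(1/B)=\pi-\arctan S$. We conclude that, \emph{for any smooth potential and $c_a^2<0$,}
\begin{equation}\label{eq:real}
|c_a^2|\leq\frac{\sinh\gm\tau}{\pi-\arctan(\sinh\gm\tau)} .
\end{equation}

For an even potential, with $\omega=2\pi/T$, the inequality $\arctan S\leq S$ leads to the explicit form
\begin{equation}\label{eq:realexplicit}
\gm\geq\frac{\omega}{\pi}\,{\rm arcsinh}\,\frac{\pi|c_a^2|}{1+|c_a^2|}.
\end{equation}
For instance, $c_a^2\leq-1/3$ implies more than $1.4$ e-folds of growth per oscillation. For a weak attractive quartic interaction, the Mathieu equation of \citet{Johnson08} gives $\gm\simeq\omega|c_a^2|$, so the bound is optimal as $c_a^2\to0$. Equation (\ref{eq:real}) supplies an analytical result for general potentials of the kind that those authors asked for. Related estimates between effective masses and gap sizes of Hill operators are due to \citet{Kargaev95}.

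\subsection{Quasi-periodic orbits}

With several frequencies we obtain only a long-wavelength result, by the modulation method of \citet{Whitham74}. Suppose that the homogeneous motion has action--angle variables $(I,\vartheta)$, with frequencies $\nu=\partial\epsilon/\partial I$ and Hessian $W=\partial^2\epsilon/\partial I^2$. Let $G_{il}=\partial_{\vartheta_i}\phi\cdot\partial_{\vartheta_l}\phi$, and assume that its time average equals its average $\bar G$ over the angles. This holds for non-resonant motion. It also holds for a single complex field, where $G$ depends on one angle only.

The definition of the actions gives $I=\bar G\nu$. Hubble friction gives $\dot I=-3HG\nu$, so that $I\propto a^{-3}$ on average. It follows that $h=I\cdot\nu$ and
\begin{equation}
c_a^2=\frac{I\cdot WI}{I\cdot\nu}=\frac{\nu\cdot\bar GW\bar G\nu}{\nu\cdot\bar G\nu}.
\end{equation}
This is a Rayleigh quotient of $\bar G^{1/2}W\bar G^{1/2}$. If $c_a^2<0$, the matrix $W\bar G$ therefore has an eigenvalue not larger than $c_a^2$.

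The quadratic Hamiltonian of a mode is $\frac12\delta I\cdot W\delta I+\frac12k^2|\delta\phi|^2$. With $\delta I=kp$, its equations are
\begin{equation}
\delta\dot\vartheta=kWp+O(k^2),\qquad \dot p=-kG(t)\,\delta\vartheta+O(k^2).
\end{equation}
The averaging transformation replaces $G$ by $\bar G$ with an error $o(k)$. The cone argument of Sec.~\ref{sec:expansion}, applied to the fastest growing eigenspace, then gives $\gamma(k)\geq k\sqrt{-c_a^2}-o(k)$ as $k\to0$. Hence eccentric orbits with $c_a^2<0$ are also unstable.

\section{Observational constraints}
\label{sec:constraints}

\subsection{The peculiar branch}

The CSFDE model has $V=m^2R^2/2-2\pi A_smR^4$, where $A_s$ is the absolute value of the scattering length. With $x=8\pi A_sR^2/m$, equation (\ref{eq:branch}) and charge conservation give
\begin{equation}\label{eq:peculiar}
\omega^2=m^2(1-x),\qquad (a_i/a)^6=\tfrac{27}{4}\,x^2(1-x),
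\end{equation}
and $M=-2m^2x$. The peculiar branch is $2/3<x<1$, and it begins at $a=a_i$. At late times $w\simeq-1+w_6(1+z)^6$, with $w_6=16a_i^6/27$. This is the parameter that \citet{Carvente21} call $w_a$ and find unconstrained in $(0,16/27)$.

Since $\epsilon\propto x-3x^2/4$ and $P\propto-x^2/4$ with the same constant, we have $c_a^2=x/(3x-2)>1$ on the whole branch. The parametric EoS likewise has $c_a^2=1+w_6(1+z)^6>1$. By (\ref{eq:omegabound}), any model (\ref{eq:L}) that reproduces either EoS has $\gm\geq\omega_*$.

For the CSFDE model itself we can follow one comoving mode. With $b=3x-2\in(0,1)$ and $\kappa=k/m\leq\sqrt3$, equation (\ref{eq:K}) gives
\begin{equation}
\frac{\gamma^2}{m^2}=b-\kappa^2+\sqrt{b^2+\tfrac43(1-b)\kappa^2}\geq\frac{2\kappa}{\sqrt3}-\kappa^2 ,
\end{equation}
because the radicand is at least $(2\kappa/\sqrt3-b)^2$. The last expression exceeds $1/4$ for $1/3\leq\kappa\leq2/3$. Thus the mode with $k=m/3$ today has had $\gamma>m/2$ since $a_1=\max(a_i,1/2)$.

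The pressure is negative, so $H\leq H_0a^{-3/2}$ in the past, and the time elapsed since $a_1$ is at least $2(1-a_1^{3/2})/(3H_0)$. Also, (\ref{eq:peculiar}) gives $m=2x_0\omega_0/\sqrt{w_6}$, where the subscript $0$ denotes present values. We obtain
\begin{equation}\label{eq:NCSFDE}
\cN\geq\frac{2x_0}{3\sqrt{w_6}}\left(1-a_1^{3/2}\right)\frac{\omega_0}{H_0}.
\end{equation}

\citet{Carvente21} define the fast oscillation regime by $\omega\geq200H$, and their data reach $z=2.26$. If the branch covers those data, then $a_i\leq1/3.26$ and $m\geq90\,\omega_0$. Equation (\ref{eq:NCSFDE}) becomes
\begin{equation}
\cN>19\,\frac{\omega_0}{H_0}\geq3800,
\end{equation}
which exceeds (\ref{eq:Nmax}) by a factor of more than $25$. \emph{The model is therefore excluded in this regime, for all values of the mass, the scattering length and the charge.}

Even if we only ask that the branch has existed since $z=0.5$, that is $w_6\leq0.052$, we find $m\geq8.6\,\omega_0$ and $\cN>260$. In the rest of the range of $w_6$ the branch begins too late to describe dark energy beyond $z\simeq0.5$. For $m=10^{-22}\,$eV, the limit (\ref{eq:Nmax}) is reached in less than $60$ years.

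\subsection{Stable expansion histories}

By (\ref{eq:omegabound}), every stable circular branch has $0\leq c_a^2\leq1$. Equation (\ref{eq:sT}) then gives
\begin{equation}\label{eq:jerk}
1\leq j\leq4+3q .
\end{equation}
The lower bound states that $H^2$ is a convex function of $(1+z)^3$. It does not depend on $H_0$, or on how the dark sector is divided into matter and energy. It is the counterpart, for any number of spinning fields, of the fluid restrictions of \citet{Linder09} and \citet{Beltran26}.

Conversely, take any smooth $\epsilon(a)$ with $h>0$ and $0\leq c_a^2<1$. Following the usual correspondence between fluids and complex fields \citep{Bilic02,Chavanis22}, we choose a constant $Q>0$ and set
\begin{equation}
R^2=\frac{Q^2}{a^6h},\qquad \omega=\frac{a^3h}{Q},\qquad V=\frac{\epsilon-P}{2}.
\end{equation}
Since $(\ln R^2)'=-3\sigma<0$, this defines a function $V(R)$. We have $V'=-3h\sigma/2=\omega^2RR'$, so (\ref{eq:branch}) holds, and $M\geq0$ by (\ref{eq:single}). A small $Q$ makes the rotation as fast as desired. Therefore, apart from the boundary case $c_a^2=1$, \emph{every history that any number of spinning fields can produce stably is already produced by one canonical field.}

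\subsection{Histories with $j<1$}

If $j<1$, equation (\ref{eq:sT}) gives $-c_a^2\geq s_T>0$, and (\ref{eq:omegabound}) becomes
\begin{equation}\label{eq:kinematic}
\frac{\gm}{\omega_*}\geq\frac{1-j}{4+3q-j}.
\end{equation}
The right-hand side involves only the expansion history. Equality holds for one canonical field without dust.

As an application, consider the EoS $w=w_0+w_a(1-a)$ \citep{Chevallier01,Linder03}, for which
\begin{equation}
j-1=\tfrac32\,\Omega_{\rm DE}(a)\left[a\,w_a+3w(1+w)\right].
\end{equation}
From DESI, CMB and supernova data, \citet{Popovic25} find $w_0=-0.803\pm0.054$ and $w_a=-0.72\pm0.21$. The central values give $j<1$ for all $z<0.78$, so no stable model (\ref{eq:L}) reproduces them on a circular branch. Table~\ref{tab:desi} shows that $\gm\geq0.38\,\omega_*$ today. For a real field in an even potential, (\ref{eq:realexplicit}) gives $\gm\geq0.32\,\omega$.

\begin{table}
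\centering
\begin{tabular}{cccccc}
\hline\hline
$z$ & $H/H_0$ & $q$ & $j$ & $s_T$ & Bound (\ref{eq:kinematic})\\ \hline
$0$ & $1$ & $-0.33$ & $-0.24$ & $0.616$ & $0.38$\\
$0.3$ & $1.197$ & $-0.26$ & $0.49$ & $0.229$ & $0.18$\\
$0.6$ & $1.418$ & $-0.09$ & $0.88$ & $0.044$ & $0.04$\\
\hline\hline
\end{tabular}
\caption{The formulae of the text evaluated at $w_0=-0.803$ and $w_a=-0.72$, with the reference value $\Omega_{m,0}=0.31$.}
\label{tab:desi}
\end{table}

We emphasize that these numbers refer to the central values of one parametrization, and that we have performed no new fit. The $\Lambda$CDM model has $j=1$ and belongs to the stable class. The evidence against that class thus rests on the present, moderate, preference for evolving dark energy.

\subsection{Minimum field excursion}

The instability can be slowed by lowering $\omega_*$, for example with neutral fields, but then the moduli must travel far. To see this, let $s=-c_a^2>0$ and $\eta=\sqrt{1+k^2/\mu^2}$. Using $\eta\leq1+k^2/(2\mu^2)$ in (\ref{eq:main}), we obtain
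\begin{equation}
\frac{\gamma^2}{k^2}\geq\frac{1+2s-\eta}{1+\eta}\geq\frac{9sh-k^2|\xi|^2}{9h+k^2|\xi|^2}.
\end{equation}
Now put $\alpha=k|\xi|/(3\sqrt{h_T})$, and recall that $sh=s_Th_T$ and $h\leq h_T$. For $\alpha\leq\sqrt{s_T}$ and $s_T\leq8$,
\begin{equation}
\frac{\gamma^2}{k^2}\geq\frac{s_T-\alpha^2}{1+\alpha^2}\geq\left(\sqrt{s_T}-\alpha\right)^2,
\end{equation}
where the last step follows from $\alpha(\sqrt{s_T}-\alpha)\leq s_T/4\leq2$. Hence $\gamma\geq k(\sqrt{s_T}-\alpha)$, which is trivially true for larger $\alpha$ as well.

Consider a redshift interval on which $0<s_T\leq8$, and let $L=\int|\xi|H\,dt$ be the length of the path of the moduli. Integrating at fixed $k_c$ gives $\cN\geq k_cY-k_c^2L/(3D)$, where
\begin{equation}
Y=\int\sqrt{s_T}\,\frac{dz}{H},\qquad D=\min\left(a^2H\sqrt{h_T}\right).
\end{equation}
For the mode $k_c=3YD/(2L)$ we conclude that
\begin{equation}\label{eq:lyth}
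\cN L\geq\tfrac34\,Y^2D .
\end{equation}
Like the inflationary bound of \citet{Lyth97}, this relates a field excursion to observable quantities. For the history of Table~\ref{tab:desi} on $0\leq z\leq0.6$, Simpson's rule gives $Y\simeq0.25/H_0$, and $D\simeq1.03\,\Mp H_0^2$. Thus $\cN L\gtrsim0.05\,\Mp$. Together with (\ref{eq:Nmax}), this requires $L\gtrsim3\times10^{-4}\Mp$, whatever the potential and the number of fields.

\section{Conclusions}
\label{sec:conclusions}

Rapidly spinning scalar fields can imitate many dark energy histories at the homogeneous level. We have shown that the homogeneous solution also sets a minimum growth rate for their perturbations, equation (\ref{eq:main}). The bound holds for every model (\ref{eq:L}), and a single field attains it. For a real field in any smooth potential, the corresponding result is (\ref{eq:real}).

For the attractive quartic potential, the growth of perturbations settles what distances alone could not: the peculiar branch cannot be the dark energy in the fast oscillation regime. Further spinning fields neither stabilize its EoS nor, apart from a boundary case, enlarge the set of stable histories. A firm measurement of $j<1$ at any late-time redshift would exclude all stable models of this class in a flat universe. The unstable ones would have to satisfy (\ref{eq:kinematic}) and (\ref{eq:lyth}).

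Our results have definite limits. The analysis is linear. The sharp bound assumes one conserved charge per phase and no kinetic mixing between moduli and phases. For quasi-periodic orbits we have shown instability at long wavelengths, but we have not bounded its largest rate. Finally, we do not constrain models in which the potential drives the rotation by breaking the symmetry \citep{Akrami21,Arab26}, or in which the field has completed only about one oscillation \citep{Jiang26}. If the preference for evolving dark energy persists, these are the natural directions in which to modify complex quintessence.

\section*{Data Availability}

No new data were generated. The observational values used are those of the cited publications.

\end{document}
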